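\documentclass[a4paper,11pt]{article}
\title{Cuts and $\chi$-Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{linkedagain}{Theorem \ref{linked}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that a graph is decomposed, in a tree-like way, along cuts of a prescribed kind, and that the pieces come from a $\chi$-bounded class. For which kinds of cuts are the resulting graphs $\chi$-bounded? We settle this for every class of cuts that is closed under deleting and duplicating vertices: such a class preserves $\chi$-boundedness if and only if it omits some induced matching. This extends the theorems on substitution, on clique cutsets and on cuts of bounded rank, and it allows these decompositions to be mixed freely. The proof rests on an induced analogue of the theorem on highly connected subgraphs of large chromatic number: every graph of bounded clique number and very large chromatic number has a set of large chromatic number that cannot be split substantially by a cut unless a large induced matching crosses the cut. We also show that star cutsets and skew partitions preserve bounded chromatic number in graphs with no cycles of length three or five.
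\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A class $\mathcal{G}$ is {\em $\chi$-bounded} if, for some non-decreasing function $f$, every induced subgraph $H$ of a member of $\mathcal{G}$ satisfies $\chi(H) \leq f(\omega(H))$.

One way to prove that a class is $\chi$-bounded is to decompose its members into simpler pieces. With this in mind, Chudnovsky, Penev, Scott and Trotignon \cite{CPST} asked which operations preserve $\chi$-boundedness, and they showed that substitution, gluing along a clique, and gluing along a bounded number of vertices do. Other operations have been treated one at a time, for example amalgams \cite{Penev}. Dvo\v{r}\'ak and Kr\'al' \cite{DK} introduced a general framework, in which a graph is laid out on a tree, each edge of the tree defines a cut, and each node defines a piece. They proved that $\chi$-boundedness is preserved when the cuts have bounded rank, and Bonamy and Pilipczuk \cite{BP} proved the same for polynomial $\chi$-boundedness.

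There are negative results as well. The closure of a $\chi$-bounded class under both substitution and gluing along two vertices need not be $\chi$-bounded \cite{twincut}, and so Questions 1 and 2 of \cite{CPST} have negative answers. So does Question 3, on star cutsets \cite{PT}; the counterexamples are the triangle-free graphs of Burling \cite{Burling}.

Our main result draws the exact line in the framework of Dvo\v{r}\'ak and Kr\'al'. Regard a cut as the bipartite graph formed by the edges that cross it.

\begin{quote}
{\em A class of cuts that is closed under deleting and duplicating vertices preserves $\chi$-boundedness if and only if it omits some induced matching.}
\end{quote}

\noindent
This is Theorem \ref{dichotomy}. For the positive direction we prove more: it is enough that no cut be crossed by a large matching that is induced in the whole graph (Theorem \ref{decomposition}). Cuts of bounded rank satisfy this condition, and so do the cuts defined by clique cutsets and amalgams, whose rank is unbounded. It also follows that two classes of cuts that preserve $\chi$-boundedness separately preserve it together (Corollary \ref{union}), which is a positive counterpart to Question 1 of \cite{CPST}.

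The closest earlier results concern trees of maximum degree three, for which the pieces are trivial. The graphs in question are then the graphs of bounded {\em sim-width} \cite{KKST}. Their $\chi$-boundedness follows from a theorem on ordered matchings announced by Bria\'nski, Davies and Walczak \cite{BDW}; see \cite{treemu,NR} for related width parameters. Bounded sim-width excludes an induced minor, and the $\chi$-bounded induced-minor-closed classes were recently characterized in \cite{HIMW}. These results do not apply once the pieces are arbitrary. Already with bipartite pieces, our classes contain a subdivision of every graph.

The paper has three parts. Section \ref{section:linked} contains a structural theorem about all graphs of large chromatic number. Alon, Kleitman, Saks, Seymour and Thomassen \cite{AKSST} proved that such a graph has a highly connected subgraph of large chromatic number; see \cite{CPST,GN,Nguyen} for better bounds. We prove an analogue in which connectivity is measured by induced matchings (Theorem \ref{linked}). The proof uses one substantial outside result, the main lemma of Abrishami, Bria\'nski, Davies, Du, Masa\v{r}\'ikov\'a, Rz\k{a}\.zewski and Walczak \cite{ABD}. That lemma reduces the problem to three situations, and we find the required set in each of them. We obtain no useful numerical bounds, and in particular no polynomial ones.

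In section \ref{section:decompositions}, we deduce the results on decompositions. In section \ref{section:stars}, which is independent of the others, we show that Question 3 of \cite{CPST} has a positive answer if the five-cycle is excluded, even when skew partitions are allowed (Theorem \ref{stars}). Section \ref{section:questions} lists some open problems.

\subsection{Definitions and Notation} \label{subsection:definitions}

The vertex set of a graph $G$ is $V_G$. For $S \subseteq V_G$, the subgraph induced by $S$ is $G[S]$, and $\chi(S)$ stands for $\chi(G[S])$. The set of neighbors of a vertex $v$ is $N(v)$. A {\em $2$-ball} of $G$ is the set of vertices at distance at most two from some vertex. Two disjoint sets of vertices are {\em complete} if all edges between them are present, and {\em anti-complete} if none is. A set $B$ {\em covers} a set $A$ if every vertex of $A$ has a neighbor in $B$.

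A {\em cut} of $G$ is a partition $(X,Y)$ of $V_G$ into two possibly empty sets. An edge {\em crosses} the cut if it has one end in each set. The {\em crossing graph} of the cut is the bipartite graph with sides $X$ and $Y$ formed by the crossing edges. A {\em semi-induced matching} of size $r$ across the cut consists of vertices $x_1,\dots,x_r \in X$ and $y_1,\dots,y_r \in Y$ such that $x_i$ is adjacent to $y_j$ if and only if $i=j$. It is an {\em induced matching} if, in addition, $\{x_1,\dots,x_r\}$ and $\{y_1,\dots,y_r\}$ are stable sets of $G$. The {\em width} of the cut is the largest size of an induced matching across it.

A {\em decomposition} of $G$ is a tree $T$ together with an injection from $V_G$ to the leaves of $T$; we identify each vertex with its leaf. Deleting an edge of $T$ splits $V_G$ into two sets, and the cuts obtained in this way are the {\em cuts of the decomposition}. The {\em width} of the decomposition is the largest width of these cuts. The {\em piece} at a node $t$ of $T$ is the spanning subgraph $G_t$ of $G$ whose edges are those with ends in different components of $T \smallsetminus t$. This is the notion used in \cite{DK}. The degrees of $T$ are not restricted.

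\section{Linked sets} \label{section:linked}

This section is devoted to the following theorem.

\begin{theorem} \label{linked}
For all positive integers $\kappa,s,K$, there is an integer $n$ with the following property. If $\omega(G) \leq \kappa$ and $\chi(G) > n$, then there are a set $Z \subseteq V_G$ and an integer $m \geq 1$ such that
\begin{itemize}
\item $\chi(Z) > Km$, and
\item every cut $(X,Y)$ of $G$ with $\chi(Z \cap X) > m$ and $\chi(Z \cap Y) > m$ has width at least $s$.
\end{itemize}
\end{theorem}

It is more convenient to work with semi-induced matchings, and to apply Ramsey's theorem at the end. Let $r,m,K$ be positive integers. A set $Z \subseteq V_G$ is {\em $(r,m)$-linked} in $G$ if there is a semi-induced matching of size $r$ across every cut $(X,Y)$ of $G$ with $\chi(Z \cap X) > m$ and $\chi(Z \cap Y) > m$. The graph $G$ is {\em $(r,K)$-rich} if, for some $m \geq 1$, it has an $(r,m)$-linked set $Z$ with $\chi(Z) > Km$.

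A cut of $G$ restricts to a cut of each induced subgraph, and a semi-induced matching across the restriction is one across the original cut. Hence {\em a graph with an $(r,K)$-rich induced subgraph is itself $(r,K)$-rich}. We will also use the following standard observation repeatedly.

\begin{lemma} \label{cover}
Let $(X,Y)$ be a cut with no semi-induced matching of size $r$ across it. If $A \subseteq X$, $B \subseteq Y$, and $B$ covers $A$, then some set of fewer than $r$ vertices of $B$ covers $A$.
\end{lemma}
\begin{proof}
Let $B' \subseteq B$ be a minimal set covering $A$. Each $b \in B'$ has a neighbor in $A$ that has no other neighbor in $B'$. This gives a semi-induced matching of size $|B'|$.
\end{proof}

\subsection{Three sources of large chromatic number}

We need three notions to state the result of \cite{ABD}. The first two come from the work of Scott \cite{Scott} and of Chudnovsky, Scott and Seymour \cite{CSS}.

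Given $f:\mathbb{N} \rightarrow \mathbb{N}$, a graph $G$ is {\em $(f,2)$-controlled} if the following holds for every induced subgraph $H$ of $G$ and every $b \in \mathbb{N}$: if every $2$-ball of $H$ has chromatic number at most $b$, then $\chi(H) \leq f(b)$.

An {\em independent multicover} of length $\ell$ of a set $C \subseteq V_G$ consists of vertices $x_1,\dots,x_\ell$ and sets $N_1,\dots,N_\ell$ such that the sets $\{x_1\},\dots,\{x_\ell\},N_1,\dots,N_\ell,C$ are pairwise disjoint and, for every $i$:
\begin{itemize}
\item $N_i$ covers $C$, and $x_i$ is complete to $N_i$;
\item $x_i$ is anti-complete to $C$, and to $\{x_j\} \cup N_j$ for all $j \neq i$.
\end{itemize}

Finally, $B_1,B_2,\dots$ denotes Burling's sequence, as defined in \cite{ABD}. Each $B_k$ is triangle-free, has chromatic number $k$, and is an induced subgraph of $B_{k+1}$. The other facts that we need about these graphs are stated in subsection \ref{subsection:burling}.

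\begin{theorem}[{\cite[Lemma 2.11]{ABD}}] \label{tool}
For all positive integers $\ell,\kappa,q,b,d$ and every $f:\mathbb{N} \rightarrow \mathbb{N}$, there is an integer $n$ such that $\chi(G) \leq n$ for every graph $G$ with the following properties:
\begin{itemize}
\item $\omega(G) \leq \kappa$, and $\chi(N(v)) \leq b$ for all $v \in V_G$;
\item $G$ is $(f,2)$-controlled;
\item $\chi(C) \leq d$ for every set $C$ that has an independent multicover of length $\ell$;
\item $G$ has no induced subgraph isomorphic to $B_{q+1}$.
\end{itemize}
\end{theorem}

We will show that, with suitable parameters, a graph that satisfies the first condition and violates one of the other three is rich.

\subsection{Small balls and multicovers}

The next proof uses nested breadth-first searches, each of which contributes one edge to a matching. The idea of extending an induced matching by an edge from earlier levels appears in \cite{treemu}.

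\begin{lemma} \label{balls}
Let $b \geq 1$, and let $H$ be a graph in which every $2$-ball has chromatic number at most $b$. If $\chi(H) > 2^{r+1}rKb$, then $H$ is $(r,K)$-rich.
\end{lemma}
\begin{proof}
We define sets $V_H = Z_0 \supseteq Z_1 \supseteq \dots \supseteq Z_r$ with $\chi(Z_i) \geq \chi(Z_{i-1})/2$. Given $Z_{i-1}$, take a component of $H[Z_{i-1}]$ of largest chromatic number, and partition it into levels $L_0,L_1,\dots$ by distance, within the component, from one of its vertices. Distinct levels of the same parity are anti-complete, and so $\chi(L_k) \geq \chi(Z_{i-1})/2$ for some $k$. Then $\chi(L_k) \geq \chi(H)/2^r > b$, and therefore $k \geq 3$. Set
\[
Z_i = L_k, \qquad P_i = L_{k-1}, \qquad U_i = L_0 \cup \dots \cup L_{k-2}.
\]
The graph $H[U_i]$ is connected, $U_i$ covers $P_i$, $P_i$ covers $Z_i$, and $U_i$ is disjoint from and anti-complete to $Z_i$. Since $U_j \subseteq Z_i$ for $j > i$, the sets $U_1,\dots,U_r$ are pairwise disjoint and anti-complete.

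Set $Z = Z_r$ and $m = 2rb$, so that $\chi(Z) > Km$. We show that $Z$ is $(r,m)$-linked. Let $(X,Y)$ be a cut of $H$ with no semi-induced matching of size $r$ across it. If every $H[U_i]$ contained a crossing edge, then these $r$ edges would form such a matching. So some $U_i$ lies on one side of the cut, say $U_i \subseteq Y$.

By Lemma \ref{cover}, the vertices of $Z \cap X$ that have a neighbor in $P_i \cap Y$ are covered by fewer than $r$ vertices. The other vertices of $Z \cap X$ are covered by $P_i \cap X$. This set is covered by $U_i \subseteq Y$, and so, by Lemma \ref{cover} again, it is covered by fewer than $r$ vertices. Thus $Z \cap X$ is contained in the union of fewer than $2r$ $2$-balls, and $\chi(Z \cap X) \leq m$.
\end{proof}

\begin{lemma} \label{multicover}
Let $b \geq 1$, and let $G$ be a graph with $\chi(N(v)) \leq b$ for all $v \in V_G$. If a set $C$ with $\chi(C) > Krb$ has an independent multicover of length $2r$, then $G$ is $(r,K)$-rich.
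\end{lemma}
\begin{proof}
We show that $C$ is $(r,rb)$-linked. Suppose that $(X,Y)$ is a cut with $\chi(C \cap X) > rb$ and $\chi(C \cap Y) > rb$, and with no semi-induced matching of size $r$ across it. By symmetry, we may assume that $x_1,\dots,x_r \in Y$.

If $N_i \subseteq Y$ for some $i$, then by Lemma \ref{cover}, $C \cap X$ is covered by fewer than $r$ vertices, contrary to $\chi(C \cap X) > rb$. So for each $i \leq r$, we may choose $v_i \in N_i \cap X$. Now $v_i$ is adjacent to $x_j$ if and only if $i=j$. This is a semi-induced matching of size $r$, a contradiction.
\end{proof}

\subsection{Burling graphs} \label{subsection:burling}

A {\em marked graph} is a graph with a distinguished stable set, whose members are called {\em marked}. We use the following sequence $D_1,D_2,\dots$ of marked graphs, introduced in \cite{ABD} (where $D_k$ is called $B'_k$). The graph $D_1$ is an edge with one marked end. To obtain $D_{k+1}$, start with $D_k$, and for each of its marked vertices $a$, add
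\begin{itemize}
\item a new copy $D^a$ of the marked graph $D_k$, and
\item a new unmarked vertex $b^a$, adjacent to the neighbors of $a$ in $D_k$ and to the marked vertices of $D^a$.
\end{itemize}
By \cite[Lemma 2.2]{ABD}, $D_k$ is isomorphic to an induced subgraph of $B_{2k}$, and every graph in Burling's sequence is isomorphic to an induced subgraph of some $D_k$. In particular, the graphs $D_k$ are triangle-free and have unbounded chromatic number. By induction on $k$, every unmarked vertex of $D_k$ has a marked neighbor.

Let $\mathcal{D}$ be the class of marked graphs that are isomorphic, with their marks, to an induced subgraph of some $D_k$.

\begin{lemma} \label{operations}
The class $\mathcal{D}$ is closed under the following two operations:
\begin{itemize}
\item[(a)] add an unmarked vertex whose neighbors are exactly the marked vertices;
\item[(b)] for every marked vertex $a$ simultaneously, unmark $a$ and add a new marked vertex whose only neighbor is $a$.
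\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be an induced subgraph of $D_k$; we find the new graph in $D_{k+1}$. For (a), take any marked vertex $a$ of $D_k$, and take $b^a$ together with the copy of $H$ in $D^a$. For (b), take the unmarked vertices of $H$ and, for each marked vertex $a$ of $H$, take $b^a$ and one marked vertex of $D^a$. The vertex $b^a$ plays the role of $a$.
\end{proof}

\begin{lemma} \label{burling}
For all $r$ and $K$, there is an integer $q \geq 1$ such that $B_q$ is $(r,K)$-rich.
\end{lemma}
\begin{proof}
Choose $k$ with $\chi(D_k) > 2rK+1$. Let $A$ be the set of marked vertices of $D_k$, and let $Z$ be the set of its unmarked vertices. Then $A$ covers $Z$, and $\chi(Z) > 2rK$ because $A$ is stable.

Apply the operations (a), (b), (a), \dots, (b), (a) to $D_k$, using (a) exactly $2r$ times, and call the result $F$. Let $x_j$ be the vertex added by the $j$th application of (a). For each $a \in A$, the applications of (b) produce a path $P_a$ with vertices $a = p_{a,1},p_{a,2},\dots,p_{a,2r}$. By construction:
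\begin{itemize}
\item the paths $P_a$ are pairwise disjoint and anti-complete;
\item $p_{a,i}$ is adjacent to $x_j$ if and only if $i=j$.
\end{itemize}
By Lemma \ref{operations}, $F$ is isomorphic to an induced subgraph of some $B_q$. In particular, $F$ is triangle-free, and it suffices to show that $Z$ is $(r,2r)$-linked in $F$.

Let $(X,Y)$ be a cut of $F$ with no semi-induced matching of size $r$ across it. By symmetry, we may assume that at least $r$ of the vertices $x_j$ lie in $Y$. Then no path $P_a$ lies entirely in $X$, for otherwise the edges $p_{a,j}x_j$ with $x_j \in Y$ would form a semi-induced matching. So for each $a \in A \cap X$, the path $P_a$ contains a crossing edge. The paths are pairwise anti-complete, and therefore $|A \cap X| < r$.

The vertices of $Z \cap X$ with no neighbor in $A \cap X$ are covered by $A \cap Y$, and hence, by Lemma \ref{cover}, by fewer than $r$ vertices. Altogether, $Z \cap X$ is covered by fewer than $2r$ vertices. Neighborhoods in $F$ are stable, and so $\chi(Z \cap X) \leq 2r$.
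\end{proof}

\subsection{Proof of the theorem}

\begin{lemma} \label{rich}
For all positive integers $\kappa,r,K$, there is a positive integer $n_\kappa$ such that every graph $G$ with $\omega(G) \leq \kappa$ and $\chi(G) > n_\kappa$ is $(r,K)$-rich.
\end{lemma}
\begin{proof}
Fix $r$ and $K$, and use induction on $\kappa$. We may take $n_1 = 1$. Let $\kappa \geq 2$, set $b = n_{\kappa-1}$, and let $q$ be as in Lemma \ref{burling}. Let $G$ be a graph with $\omega(G) \leq \kappa$ that is not $(r,K)$-rich. Then no induced subgraph of $G$ is $(r,K)$-rich, and so:
\begin{itemize}
\item $\chi(N(v)) \leq b$ for all $v \in V_G$, by the induction hypothesis;
\item $G$ is $(f,2)$-controlled for $f(t) = 2^{r+1}rK\max\{t,1\}$, by Lemma \ref{balls};
\item $\chi(C) \leq Krb$ whenever $C$ has an independent multicover of length $2r$, by Lemma \ref{multicover};
\item $G$ has no induced copy of $B_q$, and hence none of $B_{q+1}$, by Lemma \ref{burling}.
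\end{itemize}
Theorem \ref{tool} now bounds $\chi(G)$ in terms of $\kappa$, $r$ and $K$.
\end{proof}

It remains to pass from semi-induced to induced matchings, which we do as in \cite{KKST}. For convenience, we repeat the statement.

\begin{linkedagain}
For all positive integers $\kappa,s,K$, there is an integer $n$ with the following property. If $\omega(G) \leq \kappa$ and $\chi(G) > n$, then there are a set $Z \subseteq V_G$ and an integer $m \geq 1$ such that $\chi(Z) > Km$, and every cut $(X,Y)$ of $G$ with $\chi(Z \cap X) > m$ and $\chi(Z \cap Y) > m$ has width at least $s$.
\end{linkedagain}
\begin{proof}
By Ramsey's theorem, for each $t$ there is an integer $R(t)$ such that every graph with at least $R(t)$ vertices and clique number at most $\kappa$ has a stable set of size $t$. Set $r = R(R(s))$. In a semi-induced matching of size $r$ in $G$, we can choose $R(s)$ edges whose ends in $X$ form a stable set, and then $s$ of these whose ends in $Y$ form a stable set. These $s$ edges are an induced matching. The theorem follows from Lemma \ref{rich}.
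\end{proof}

\section{Decompositions along cuts} \label{section:decompositions}

We first show that decompositions of bounded width preserve $\chi$-boundedness, and explain how the classical decompositions fit in. We then prove the converse.

\subsection{Cuts of bounded width}

\begin{theorem} \label{decomposition}
Let $s$ be a positive integer, and let $\mathcal{G}$ be a $\chi$-bounded class. Then the class of all graphs that have a decomposition of width at most $s$ whose pieces belong to $\mathcal{G}$ is $\chi$-bounded.
\end{theorem}
\begin{proof}
Let $f$ be a non-decreasing $\chi$-bounding function for $\mathcal{G}$. Let $G$ be an induced subgraph of a graph with such a decomposition, and let $\omega(G) \leq \kappa$. The same tree $T$ gives a decomposition of $G$ of width at most $s$. Each of its pieces $G_t$ is both a subgraph of $G$ and an induced subgraph of a member of $\mathcal{G}$. Hence $\chi(G_t) \leq f(\kappa)$.

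Let $K \geq \max\{2,f(\kappa)\}$ be an integer, and let $n$ be given by Theorem \ref{linked} for $\kappa$, $s+1$ and $K$. We claim that $\chi(G) \leq n$. Suppose not, and let $Z$ and $m$ be as in that theorem.

Consider an edge of $T$ and its cut $(X,Y)$. The cut has width at most $s$, and so at least one of $Z \cap X$ and $Z \cap Y$ has chromatic number at most $m$. Exactly one does, because $\chi(Z) > 2m$. Direct the edge towards the other side. Since $T$ is a finite tree, there is a node $t$ such that all edges incident with $t$ are directed towards $t$. This node is not a leaf, because the side of a cut that consists of a single leaf has chromatic number at most $1 \leq m$.

For each component of $T \smallsetminus t$, the vertices of $Z$ in that component can be colored properly with the colors $1,\dots,m$. Let $\phi$ be the union of these colorings, and let $\psi$ be a proper coloring of $G_t$ with $K$ colors. The ends of an edge of $G[Z]$ are distinguished by $\phi$ if they lie in the same component of $T \smallsetminus t$, and by $\psi$ otherwise. Thus $(\phi,\psi)$ is a proper coloring of $G[Z]$, and $\chi(Z) \leq Km$, a contradiction.
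\end{proof}

The {\em rank} of a cut $(X,Y)$ is the rank, over the two-element field, of the $X \times Y$ submatrix of the adjacency matrix.

\begin{cor} \label{mixed}
Let $k$ be a positive integer, and let $\mathcal{G}$ be a $\chi$-bounded class. Consider the graphs that have a decomposition with pieces in $\mathcal{G}$ in which every cut has rank at most $k$ after the deletion of a set of vertices (depending on the cut) that includes no stable set of size $k+1$. These graphs form a $\chi$-bounded class.
\end{cor}
\begin{proof}
At most $k$ edges of an induced matching meet the deleted set. The remaining edges give an identity submatrix, and so there are at most $k$ of them. Hence the decomposition has width at most $2k$, and Theorem \ref{decomposition} applies.
\end{proof}

The cut defined by a homogeneous set or a $1$-join has rank at most one, and the cut defined by a homogeneous pair or a $2$-join has rank at most two. The cut defined by an amalgam has rank at most one after a clique is deleted. A clique cutset, or a cutset of at most $k$ vertices, defines a cut that has rank zero after the cutset is deleted. Corollary \ref{mixed} allows all of these to occur in one tree.

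The pieces also behave as expected. Suppose that $G$ is obtained by repeated substitution, and let $T$ be the tree that records the substitutions. At a node that records a substitution into a graph $G_0$, the piece has chromatic number at most $\chi(G_0)+1$: use a coloring of $G_0$ on the corresponding homogeneous set, and one further color outside it.

Similarly, given a rooted tree-decomposition, attach each vertex as a new leaf to the highest node whose bag contains it. Every edge crossing the cut between two adjacent bags has an end in their intersection. Every edge of the piece at a node $t$ has an end in the bag $W$ of $t$, and so that piece has chromatic number at most $\chi(W)+1$. Thus Theorem \ref{decomposition} contains the theorem of \cite{DK} and, apart from the numerical bounds, the theorems of \cite{CPST} on substitution and on gluing along a clique.

\subsection{Which cuts preserve $\chi$-boundedness}

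A {\em class of cuts} is a class $\mathcal{C}$ of bipartite graphs with specified sides that is closed under isomorphism, exchanging the sides, deleting vertices, and duplicating vertices. (To duplicate $v$ is to add a vertex on the same side as $v$ and with the same neighbors.) The bipartite graphs of rank at most $k$ are an example. We say that $\mathcal{C}$ {\em preserves $\chi$-boundedness} if, for every $\chi$-bounded class $\mathcal{G}$, the graphs that have a decomposition with all crossing graphs in $\mathcal{C}$ and all pieces in $\mathcal{G}$ form a $\chi$-bounded class. Let $M_s$ be the bipartite graph that consists of $s$ disjoint edges.

\begin{theorem} \label{dichotomy}
A class of cuts $\mathcal{C}$ preserves $\chi$-boundedness if and only if $M_s \notin \mathcal{C}$ for some positive integer $s$.
\end{theorem}
\begin{proof}
Suppose that $M_s \notin \mathcal{C}$. Since $\mathcal{C}$ is closed under deleting vertices, every cut whose crossing graph lies in $\mathcal{C}$ has width less than $s$. By Theorem \ref{decomposition}, $\mathcal{C}$ preserves $\chi$-boundedness.

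Suppose now that $M_s \in \mathcal{C}$ for all $s$. By duplicating and deleting vertices, we see that $\mathcal{C}$ contains every disjoint union of complete bipartite graphs and isolated vertices. We use the shift graphs of Erd\H{o}s and Hajnal \cite{EH}. The vertices of $S_n$ are the pairs $(i,j)$ with $1 \leq i < j \leq n$, and $(i,j)$ is adjacent to $(j,k)$ for all $i<j<k$. The graph $S_n$ is triangle-free, and $\chi(S_n) \geq \log_2 n$.

List the vertices of $S_n$ in lexicographic order as $v_1,\dots,v_N$. Let $T$ consist of a path $t_1,\dots,t_N$ with the leaf $v_i$ attached to $t_i$ for each $i$. Every node has degree at most three, and so every piece is $3$-colorable. The crossing graph at a leaf is a star together with isolated vertices. Any other cut $(X,Y)$ separates an initial segment $X$ of the order from the rest. Its crossing edges are exactly those that join some $(i,j) \in X$ to some $(j,k) \in Y$. For each $j$, these edges form a complete bipartite graph, and distinct values of $j$ give vertex-disjoint graphs. So all the crossing graphs belong to $\mathcal{C}$. The $3$-colorable graphs form a $\chi$-bounded class and the shift graphs do not, and hence $\mathcal{C}$ does not preserve $\chi$-boundedness.
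\end{proof}

\begin{cor} \label{union}
If two classes of cuts preserve $\chi$-boundedness, then so does their union.
\end{cor}
\begin{proof}
If the classes omit $M_s$ and $M_{s'}$, respectively, then both omit $M_{\max\{s,s'\}}$. Now apply Theorem \ref{dichotomy}.
\end{proof}

\section{Star cutsets and skew partitions} \label{section:stars}

A {\em cutset} of a graph is a set of vertices whose deletion leaves a disconnected graph. It is a {\em star cutset} if one of its vertices is adjacent to all the others. It is a {\em skew cutset} (one side of a skew partition) if it can be partitioned into two non-empty sets that are complete to each other. Both notions are due to Chv\'atal \cite{Chvatal}.

Question 3 of \cite{CPST} asks whether a triangle-free graph has bounded chromatic number if each of its induced subgraphs is $3$-colorable or has a star cutset. Burling's graphs show that it need not \cite{PT}. We prove that such examples depend on five-cycles. As in Chv\'atal's star cutset lemma, we color one side of the cutset by reusing the color of a vertex that has many neighbors in the cutset.

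\begin{theorem} \label{stars}
Let $c \geq 2$, and let $G$ be a graph with no cycle of length three or five. If every induced subgraph of $G$ is $c$-colorable or has a star cutset or a skew cutset, then $\chi(G) \leq c+2$.
\end{theorem}
\begin{proof}
For a vertex $x$ of a graph $F$, let $W_F(x)$ be the set of vertices joined to $x$ by a walk of length exactly two in $F$. Given an edge $xy$ of $F$, call a proper coloring of $F$ with the colors $1,\dots,c+2$ {\em good for $(x,y)$} if it gives color $1$ to all of $W_F(x)$ and color $2$ to all of $W_F(y)$. We prove, by induction on $|V_F|$, that every induced subgraph $F$ of $G$ has a good coloring for each of its edges $xy$. This implies the theorem. We may assume that $F$ is connected.

Since $F$ has no closed walk of length five, the sets $W_F(x)$ and $W_F(y)$ are stable and disjoint. If $F$ is $c$-colorable, we color the remaining vertices with $3,\dots,c+2$, and we are done. So assume that $F$ is not $c$-colorable.

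Then $F$ has a skew cutset. Indeed, a star cutset with at least two vertices is a skew cutset. If $\{w\}$ is a cutset, then since $F$ is not a three-vertex path, $F \smallsetminus w$ has at least three components or a component with at least two vertices. In either case, $\{w,w'\}$ is a cutset for a suitable neighbor $w'$ of $w$.

Let $S = S_1 \cup S_2$ be a skew cutset, with $S_1$ complete to $S_2$. Both sets are stable, since $F$ is triangle-free. Partition $V_F \smallsetminus S$ into non-empty anti-complete sets $A_1$ and $A_2$, with $x,y \in A_1 \cup S$. Set $F_i = F[A_i \cup S]$ for $i=1,2$. By the induction hypothesis, $F_1$ has a coloring $\phi_1$ that is good for $(x,y)$.

Suppose first that $S$ contains $x$ or $y$; by symmetry, let $x \in S_1$. If $y \in S$, then $y \in S_2$, and we set $y' = y$. Otherwise, let $y'$ be any vertex of $S_2$. Let $\phi_2$ be a coloring of $F_2$ that is good for $(x,y')$. Both $\phi_1$ and $\phi_2$ give color $1$ to $S_1$ and color $2$ to $S_2$, and so together they form a proper coloring of $F$. A walk of length two that starts in $S$ lies in $F_1$ or in $F_2$. Hence $W_F(x)$ receives color $1$, and if $y \in S$, then $W_F(y)$ receives color $2$. If $y \in A_1$, the only further walks to consider are of the form $y,z,a$ with $z \in S$ and $a \in A_2$. Here $z \in S_1$, for otherwise $\{x,y,z\}$ would be a triangle. Then $y',z,a$ is a walk in $F_2$, and so $a$ has color $2$.

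Suppose now that $x,y \in A_1$. Choose $u_1 \in S_1$ and $u_2 \in S_2$. Take a coloring of $F_2$ that is good for $(u_1,u_2)$, and permute its colors to obtain a coloring $\phi_2$ that gives the color $\phi_1(u_i)$ to all of $W_{F_2}(u_i)$, for $i=1,2$. Let $\phi$ agree with $\phi_1$ on $A_1 \cup S$ and with $\phi_2$ on $A_2$.

Let $z \in S$ be adjacent to $a \in A_2$, and let $u_i$ be the one of $u_1,u_2$ that is adjacent to $z$. Then $a \in W_{F_2}(u_i)$, and so
\[
\phi(a) = \phi_1(u_i) \neq \phi_1(z).
\]
This shows that $\phi$ is proper. Moreover, if $z$ is adjacent to $x$, then $u_i \in W_{F_1}(x)$, and so $\phi(a) = 1$. Likewise, if $z$ is adjacent to $y$, then $\phi(a) = 2$. All other walks of length two from $x$ or $y$ lie in $F_1$. Thus $\phi$ is good for $(x,y)$.
\end{proof}

\section{Open Questions} \label{section:questions}

Theorem \ref{dichotomy} says nothing about the growth of the $\chi$-bounding function. Substitution \cite{CPST} and cuts of bounded rank \cite{BP} preserve polynomial bounds, which suggests the following.

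\begin{question}
Does every class of cuts that preserves $\chi$-boundedness also preserve polynomial $\chi$-boundedness?
\end{question}

\noindent
The positive half of Theorem \ref{dichotomy} does not use closure under duplicating vertices, but the negative half does.

\begin{question}
Which classes of bipartite graphs that are closed under deleting vertices, but not necessarily under duplicating them, preserve $\chi$-boundedness?
\end{question}

\noindent
Finally, star cutsets need not fit together into a tree, and so Theorem \ref{decomposition} does not address them. Theorem \ref{stars} is consistent with a positive answer to the next question.

\begin{question}
Let $c$ and $k$ be fixed. Let $G$ be a triangle-free graph with no induced copy of $B_k$, in which every induced subgraph is $c$-colorable or has a star cutset. Is $\chi(G)$ bounded by a function of $c$ and $k$?
\end{question}

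\end{document}
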